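\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\rM}{\mathrm{M}}
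\newcommand{\rN}{\mathrm{N}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Linf}{\mathsf{L}^{\infty}}
\newcommand{\Ltwo}{\mathsf{L}^{2}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\Tt}{T^{\tau}}
\newcommand{\TInn}{T^{\tau}_{\operatorname{Inn}}}
\newcommand{\TAInn}{T^{\tau}_{\overline{\operatorname{Inn}}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[On the number of inner scaling automorphisms]{On the number of inner scaling automorphisms of a compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}
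\keywords{compact quantum group, scaling group, inner automorphism, Kac type}

\begin{document}

\begin{abstract}
We prove that if a second countable compact quantum group is not of Kac type, then its scaling automorphism $\tau_t$ is inner for only countably many $t$. In fact, outside a countable set of times $\tau_t$ is properly outer, even on the continuous core. This strengthens the recent theorem of Krajczok, conjectured by Krajczok and So{\l}tan, that at least one $\tau_t$ is outer. The result is optimal: we determine exactly which triples of subgroups of $\RR$ occur as the sets of times at which $\tau_t$ is trivial, inner and approximately inner, and we realize all of them by coamenable compact matrix quantum groups. We also show that a semifinite direct summand of $\Linf(\GG)$ forces the eigenvalues of all the operators $\rho_U$ to be symmetric under inversion, and that in the presence of a type $\mathrm{I}$ summand the approximately inner scaling automorphisms form a finite group.
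\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns three subgroups $\Tt(\GG)\subset\TInn(\GG)\subset\TAInn(\GG)$ of $\RR$ which Krajczok and So{\l}tan attached in \cite{KSexamples} to a quantum group $\GG$. They record the times at which the scaling automorphism of $\Linf(\GG)$ is trivial, inner and approximately inner. In \cite[Conjecture 1]{KS} the same authors predicted that a second countable compact quantum group with $\TInn(\GG)=\RR$ is of Kac type. They confirmed this for quantum groups with a two-dimensional representation of quantum dimension greater than two, for $\mathrm{U}_F^+$, for duals of $1$-i.c.c.~discrete quantum groups, and for duals of type $\mathrm{I}$ discrete quantum groups. In the last case they obtained more: unless $\GG$ is of Kac type, $\TInn(\GG)$ is countable (\cite[Corollary 3.11]{KS}).

The conjecture was recently proved in full by Krajczok (\cite[Theorem A]{Krajczok}). His argument uses a theorem of Kallman to implement the whole scaling group by a strongly continuous group of unitaries and then works with its generator. It therefore does not restrict $\TInn(\GG)$ once this group is different from $\RR$. The analogy with Connes' invariant $T$ suggests no restriction either, since for a factor with separable predual $T$ may well be an uncountable proper subgroup of $\RR$.

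Our main result (Theorem \ref{thm:main}) implies that every compact quantum group which is not of Kac type satisfies
\[
\bigl|\TInn(\GG)\bigr|\leq|\Irr\GG|.
\]
Thus for second countable $\GG$ either the scaling group is trivial or $\TInn(\GG)$ is countable. The same bound holds if we count all $t$ for which $\tau_t$ is inner merely on a direct summand, up to a modular automorphism, or in the continuous core. In Section \ref{sect:values} we show that, apart from closedness of $\Tt(\GG)$ and $\TAInn(\GG)$, there are no further constraints. This gives the complete list of values of the three invariants on second countable compact quantum groups (Theorem \ref{thm:values}).

The method also improves both parts of \cite[Theorem 3.9]{KS}. For the dual of a second countable type $\mathrm{I}$ discrete quantum group, that theorem says that the extreme eigenvalues of $\rho_U$ are mutually inverse for each irreducible $U$, and that for each $t\in\TInn(\GG)$ the numbers $\|\rho_U\|^{2\ii t}$ form a finite set. We prove that the entire list of eigenvalues is symmetric unless $\Linf(\GG)$ is of type $\mathrm{III}$ (Theorem \ref{thm:nonsym}), and that $\Tt(\GG)$ has finite index in $\TAInn(\GG)$ whenever $\Linf(\GG)$ has a non-zero type $\mathrm{I}$ summand (Theorem \ref{thm:typeI}).

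The starting point is an identity obtained by summing the KMS condition over the matrix elements of a representation (Proposition \ref{prop:trace}). Such a summation expresses the invariance of the Haar measure under a weighted conjugation. This invariance is used in Vaes' appendix to \cite{DFY} and in \cite[Section 5.3]{KS}, and it is the main step of \cite{Krajczok}, where it is applied to functions of the generator mentioned above. Positivity of $\Tr\bigl((\rho_U-\rho_U^{-1})\log\rho_U\bigr)$, which concludes the proof in \cite{Krajczok}, also appears below. What is new here is that the summation yields orthogonality relations between individual implementing operators, with no continuity assumption, and an invariant state on the relative commutant of $\Linf(\GG)$ in a crossed product by $\RR^2$.

Our references are \cite{NT} for compact quantum groups and \cite{Sakai,Takesaki} for von Neumann algebras. Throughout, $\GG$ is a compact quantum group and $\rM=\Linf(\GG)$. The Haar measure $\bh$ is a faithful normal state on $\rM$ with cyclic vector $\Omega\in\Ltwo(\GG)$. The modular group $\sigma$ of $\bh$ and the scaling group $\tau$ commute and preserve $\bh$. Representations are unitary and finite dimensional, and $\Irr\GG$ is the set of classes of irreducible ones. Second countability of $\GG$ means that $\Irr\GG$ is countable. The center of $\rM$ is denoted by $\cZ(\rM)$.

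Each representation $U$ comes with a positive invertible operator $\rho_U$ such that $\Tr\rho_U=\Tr\rho_U^{-1}$. These operators respect direct sums and tensor products, and the eigenvalues of $\rho_{\overline{U}}$ are the inverses of those of $\rho_U$. We always take matrix elements in an orthonormal basis in which $\rho_U=\operatorname{diag}(\rho_1,\dotsc,\rho_{\dim U})$. Then (\cite[Sections 1.4 and 1.7]{NT})
\begin{equation}\label{eq:sigmatau}
\sigma_t(U_{i,j})=\rho_i^{\ii t}\rho_j^{\ii t}U_{i,j},\qquad
\tau_t(U_{i,j})=\rho_i^{\ii t}\rho_j^{-\ii t}U_{i,j},\qquad t\in\RR,
\end{equation}
so the KMS condition takes the form
\begin{equation}\label{eq:KMS}
\bh(U_{i,j}b)=\rho_i\rho_j\,\bh(bU_{i,j}),\qquad b\in\rM.
\end{equation}
The quantum group $\GG$ is of Kac type if $\rho_U=\I$ for all $U$ or, equivalently, if $\tau$ is trivial. Otherwise tensor powers show that $\|\rho_U\|$ is unbounded on $\Irr\GG$. In that case $\Irr\GG$ is infinite and the Hilbert space dimension of $\Ltwo(\GG)$ equals $|\Irr\GG|$.

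\section{The invariants and the spaces of intertwiners}\label{sect:intertwiners}

The invariants of \cite{KSexamples,KS} which we need are the following subgroups of $\RR$:
\begin{align*}
\Tt(\GG)&=\{t\mid\tau_t=\id\},&
\TAInn(\GG)&=\{t\mid\tau_t\in\overline{\operatorname{Inn}}(\rM)\},\\
\TInn(\GG)&=\{t\mid\tau_t\in\operatorname{Inn}(\rM)\},&
\Mod(\widehat{\GG})&=\{t\mid\rho_U^{2\ii t}=\I\text{ for all }U\}.
\end{align*}
The closure refers to pointwise norm convergence on the predual. The map $t\mapsto\tau_t$ is continuous for this topology, so $\Tt(\GG)$ and $\TAInn(\GG)$ are closed (\cite[Proposition 5.3]{KSexamples}). Note that approximately inner automorphisms, like modular ones, fix $\cZ(\rM)$ pointwise.

It is convenient to treat $\sigma$ and $\tau$ together.

\begin{definition}
For $p=(s,t)\in\RR^2$ put $\beta_p=\sigma_s\circ\tau_t$ and
\[
\cI(p)=\bigl\{a\in\rM\bigm|ax=\beta_p(x)a\text{ for all }x\in\rM\bigr\}.
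\]
For a representation $U$ of $\GG$ put
\[
F_U(s,t)=\Tr\bigl(\rho_U^{1+\ii(s-t)}\bigr)-\Tr\bigl(\rho_U^{-1-\ii(s+t)}\bigr).
\]
\end{definition}

\begin{remark}\label{rem:basic}\hspace*{\fill}
\begin{enumerate}
\item We have $\cI(0)=\cZ(\rM)$, $\cI(p)^*=\cI(-p)$ and $\cI(p)\cI(p')\subset\cI(p+p')$. The automorphism $\beta_p$ is inner if $\cI(p)$ contains a unitary, and it is \emph{properly outer} if $\cI(p)=\{0\}$.
\item\label{rem:basic2} As in \cite{symmetry}, we say that $\rho_U$ has \emph{symmetric eigenvalues} if $m(\mu)=m(\mu^{-1})$ for all $\mu>0$, where $m(\mu)=\dim\ker(\rho_U-\mu\I)$. Since
\[
F_U(s,0)=\sum_{\mu>0}\bigl(m(\mu)-m(\mu^{-1})\bigr)\mu^{1+\ii s},
\]
this happens exactly when $F_U(\,\cdot\,,0)$ is identically zero. Otherwise this analytic function has only isolated zeros.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:trace}
For any representation $U$ of $\GG$ and any $a\in\cI(s,t)$ we have $F_U(s,t)\,\bh(a)=0$.
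\end{proposition}

\begin{proof}
By \eqref{eq:sigmatau} we have $aU_{i,j}=\rho_i^{\ii(s+t)}\rho_j^{\ii(s-t)}U_{i,j}a$. Multiply this on the right by $U_{i,j}^*$, apply $\bh$ and use \eqref{eq:KMS} with $b=aU_{i,j}^*$. The result is
\[
\rho_i^{-1-\ii(s+t)}\,\bh(aU_{i,j}U_{i,j}^*)=\rho_j^{1+\ii(s-t)}\,\bh(aU_{i,j}^*U_{i,j}).
\]
Now sum over $i$ and $j$, using $\sum_jU_{i,j}U_{i,j}^*=\I$ on the left and $\sum_iU_{i,j}^*U_{i,j}=\I$ on the right.
\end{proof}

\begin{corollary}\label{cor:orth}
Let $t,t'\in\RR$.
\begin{enumerate}
\item\label{cor:orth1} If $\rho_U\neq\I$ and $0<|t-t'|<\pi/\|\log\rho_U\|$, then $\cI(0,t)\Omega\perp\cI(0,t')\Omega$.
\item\label{cor:orth2} If $t-t'\notin\Mod(\widehat{\GG})$, then $\cI(t,-t)\Omega\perp\cI(t',-t')\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $a\in\cI(p)$ and $b\in\cI(p')$ we have $b^*a\in\cI(p-p')$ and $\langle b\Omega|a\Omega\rangle=\bh(b^*a)$. By Proposition \ref{prop:trace} it suffices to show that $F_U(p-p')\neq0$ for some $U$. Put $r=t-t'$. By symmetry we may assume that $r>0$.

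Ad \eqref{cor:orth1}. We have
\[
-\operatorname{Im}F_U(0,r)=\sum_i(\rho_i-\rho_i^{-1})\sin(r\log\rho_i).
\]
As $|r\log\rho_i|<\pi$, each term with $\rho_i\neq1$ is strictly positive, and the other terms vanish.

Ad \eqref{cor:orth2}. Choose $U$ with $\rho_U^{2\ii r}\neq\I$. Since $\Tr\rho_U^{-1}=\Tr\rho_U$, we have $F_U(r,-r)=\sum_i\rho_i(\rho_i^{2\ii r}-1)$, and the real part of this number is strictly negative.
\end{proof}

\section{How many scaling automorphisms can be inner?}\label{sect:main}

Let $\widetilde{\rM}=\rM\rtimes_\sigma\RR$ be the continuous core of $\rM$ and define
\[
\Sigma(\GG)=\bigl\{t\in\RR\bigm|\text{there is a non-zero }a\in\widetilde{\rM}\text{ with }ax=\tau_t(x)a\text{ for all }x\in\rM\bigr\}.
\]
Clearly $\TInn(\GG)\subset\Sigma(\GG)$. If $t\notin\Sigma(\GG)$, then the canonical extension of $\tau_t$ to $\widetilde{\rM}$ is properly outer. So is each automorphism $\sigma_s\circ\tau_t$ of $\rM$, because $\sigma_s$ is implemented by a unitary of $\widetilde{\rM}$. The main result of the paper is the following.

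\begin{theorem}\label{thm:main}
Let $\GG$ be a compact quantum group which is not of Kac type. Then
\[
\bigl|\TInn(\GG)\bigr|\leq|\Sigma(\GG)|\leq|\Irr\GG|.
\]
\end{theorem}

\begin{corollary}\label{cor:countable}
A second countable compact quantum group $\GG$ is of Kac type if and only if $\TInn(\GG)$ is uncountable. If $\GG$ is not of Kac type, then $\tau_t$ is properly outer for all but countably many $t$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:countable} and the bound on $|\TInn(\GG)|$ can already be read off from Corollary \ref{cor:orth}\eqref{cor:orth1}. Indeed, as $t$ runs over an interval shorter than $\pi/\|\log\rho_U\|$, the subspaces $\cI(0,t)\Omega$ are pairwise orthogonal, so at most $\dim\Ltwo(\GG)=|\Irr\GG|$ of them are non-zero. Countably many such intervals cover $\RR$. The same orthogonality rules out a strongly continuous choice of implementing unitaries, which recovers \cite[Proposition 2.1]{Krajczok}.
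\end{remark}

\subsection{An invariant state on the relative commutant}\hspace*{\fill}

To control $\Sigma(\GG)$ we pass to the crossed product $\rN=\rM\rtimes_\beta\RR^2\subset\rM\vtens\B(\Ltwo(\RR^2))$. It is generated by a copy of $\rM$, in which $x$ is identified with the function $p\mapsto\beta_{-p}(x)$, and by the translations $\lambda_p$ on $\Ltwo(\RR^2)$. We have $\lambda_px\lambda_p^*=\beta_p(x)$, and the elements $x\lambda_p^*$ span a $\sigma$-weakly dense subspace of $\rN$. For $\xi\in\RR^2$ put $e_\xi(p)=\ee^{\ii\xi\cdot p}$. The dual action $\theta$ is given by
\[
\theta_\xi(x\lambda_p^*)=e_\xi(p)\,x\lambda_p^*.
\]
It preserves the relative commutant $\rQ=\rM'\cap\rN$. We identify $\widetilde{\rM}$ with the subalgebra generated by $\rM$ and $\{\lambda_{(s,0)}\}_{s\in\RR}$. The automorphisms $\theta_{(0,r)}$ fix this subalgebra pointwise.

\begin{proposition}\label{prop:state}
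Assume that $\GG$ is not of Kac type.
\begin{enumerate}
\item\label{prop:state1} There is a unit vector $\zeta\in\Ltwo(\RR^2)$ such that the vector state $\psi$ of $\Omega\otimes\zeta$ is faithful on $\rN$ and
\[
\psi\bigl(\theta_{(0,r)}(y)\bigr)=\psi(y),\qquad y\in\rQ,\ r\in\RR.
\]
\item\label{prop:state2} If the eigenvalues of $\rho_V$ are not symmetric for some representation $V$, then $\zeta$ can be chosen so that, in addition, $\psi|_{\rQ}$ is invariant under $\theta_\xi$ for all $\xi\in\RR^2$.
\end{enumerate}
\end{proposition}

The proof requires a version of Proposition \ref{prop:trace} for $\rQ$. The slice map $E=(\bh\otimes\id)|_{\rN}$ is normal, positive and faithful. Since $\bh$ is $\beta$-invariant, $E(x\lambda_p^*)=\bh(x)\lambda_p^*$. Hence $E$ takes values in the group von Neumann algebra $L(\RR^2)$, which the Fourier transform identifies with $\Linf(\RR^2)$. Any $f\in\Cc(\RR^2)$ is the Fourier transform of an integrable function, so $\lambda_p^*\mapsto f(p)$ defines a normal functional on $L(\RR^2)$. Composing it with $E$ gives the unique normal functional $\psi_f$ on $\rN$ such that
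\[
\psi_f(x\lambda_p^*)=\bh(x)f(p),\qquad x\in\rM,\ p\in\RR^2.
\]
It depends linearly on $f$ and satisfies
\begin{equation}\label{eq:dual}
\psi_f\circ\theta_\xi=\psi_{e_\xi f}.
\end{equation}
Let $\cJ$ be the vector space of those $f\in\Cc(\RR^2)$ for which $\psi_f|_{\rQ}=0$.

\begin{lemma}\label{lem:J}
For any representation $U$ of $\GG$ and any $f\in\Cc(\RR^2)$ we have $F_Uf\in\cJ$.
\end{lemma}

\begin{proof}
Put $m_i(s,t)=\rho_i^{-1-\ii(s+t)}$ and $n_j(s,t)=\rho_j^{1+\ii(s-t)}$, so that $F_U=\sum_jn_j-\sum_im_i$. We claim that
\begin{equation}\label{eq:twisted}
\psi_{m_if}(U_{i,j}y)=\psi_{n_jf}(yU_{i,j}),\qquad y\in\rN.
\end{equation}
By normality we may take $y=b\lambda_p^*$ with $b\in\rM$ and $p=(s,t)$. By \eqref{eq:KMS} the left hand side is
\[
\bh(U_{i,j}b)\,m_i(p)f(p)=\rho_i^{-\ii(s+t)}\rho_j\,\bh(bU_{i,j})f(p).
\]
The right hand side has the same value, because
\[
yU_{i,j}=b\,\beta_{-p}(U_{i,j})\lambda_p^*=\rho_i^{-\ii(s+t)}\rho_j^{-\ii(s-t)}\,bU_{i,j}\lambda_p^*.
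\]
Now let $y\in\rQ$ and apply \eqref{eq:twisted} to $U_{i,j}^*y$. As $y$ commutes with $U_{i,j}$, we get
\[
\psi_{m_if}(U_{i,j}U_{i,j}^*y)=\psi_{n_jf}(U_{i,j}^*U_{i,j}y).
\]
Summing over $i,j$ and using unitarity of $U$ gives $\sum_i\psi_{m_if}(y)=\sum_j\psi_{n_jf}(y)$, that is, $\psi_{F_Uf}(y)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:state}]
Ad \eqref{prop:state1}. Take a representation $W$ with $\rho_W\neq\I$ and let $U=W\oplus\overline{W}$. The eigenvalues of $\rho_U$ are symmetric, so $F_U(s,0)=0$ for all $s$. Hence $F_U(s,t)=t\,G(s,t)$ for a smooth function $G$, and
\[
G(0,0)=\partial_tF_U(0,0)=-\ii\sum_i(\rho_i-\rho_i^{-1})\log\rho_i\neq0.
\]
Fix any $\eps>0$ such that $G$ has no zeros in $O=\left]-\eps,\eps\right[^2$. If $f\in\Cc(O)$ vanishes on the line $t=0$, then $f(s,t)=tf_1(s,t)$ with $f_1\in\Cc(O)$, and so $f=F_U\cdot(f_1/G)$. Lemma \ref{lem:J} therefore shows that
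\begin{equation}\label{eq:line}
\bigl\{f\in\Cc(O)\bigm|f(\,\cdot\,,0)=0\bigr\}\subset\cJ.
\end{equation}

Choose $\zeta\in\Cc(\tfrac12O)$ with $\|\zeta\|_2=1$ and put $f_0(p)=\langle\zeta|\lambda_p^*\zeta\rangle$. Then $f_0\in\Cc(O)$, and the vector state of $\Omega\otimes\zeta$ is $\psi=\langle\zeta|E(\,\cdot\,)\zeta\rangle=\psi_{f_0}$. The Fourier transform of $\zeta$ is a non-zero real analytic function, so it is non-zero almost everywhere. Thus $\zeta$ defines a faithful state on $L(\RR^2)$, and since $E$ is faithful, so is $\psi$. Finally, $(e_{(0,r)}-1)f_0$ vanishes on the line $t=0$, so it belongs to $\cJ$. By \eqref{eq:dual} this is the asserted invariance.

Ad \eqref{prop:state2}. We have $F_V(0,0)=0$, so by Remark \ref{rem:basic}\eqref{rem:basic2} we can write $F_V(s,0)=s^nH(s)$ with $n\geq1$, $H$ smooth and $H(0)\neq0$. Carry out the construction above with $\eps$ so small that $H$ has no zeros in $\left]-\eps,\eps\right[$. For $f\in\Cc(O)$ the function
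\[
(s,t)\longmapsto s^nf(s,t)-F_V(s,t)\,\frac{f(s,t)}{H(s)}
\]
belongs to $\cJ$ by \eqref{eq:line}, and its second term belongs to $\cJ$ by Lemma \ref{lem:J}. Hence $s^nf\in\cJ$ for all $f\in\Cc(O)$. Since $(\ee^{\ii rs}-1)/s$ is a smooth function of $s$, it follows that
\[
(e_{(r,0)}-1)^n\,e_{(mr,0)}f_0\in\cJ,\qquad r\in\RR,\ m\in\ZZ.
\]
By \eqref{eq:dual} this says that for $y\in\rQ$ the $n$-th difference of the sequence $m\mapsto\psi(\theta_{(mr,0)}(y))$ is zero. The sequence is thus a polynomial in $m$, and it is bounded, so it is constant. In particular $\psi(\theta_{(r,0)}(y))=\psi(y)$. Together with \eqref{prop:state1} this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $t\in\Sigma(\GG)$ choose a non-zero $a_t\in\widetilde{\rM}$ with $a_tx=\tau_t(x)a_t$ for all $x\in\rM$, and put $y_t=\lambda_{(0,t)}^*a_t$. Then $y_t\in\rQ\setminus\{0\}$ and $\theta_{(0,r)}(y_t)=\ee^{\ii rt}y_t$. With $\zeta$ and $\psi$ as in Proposition \ref{prop:state}\eqref{prop:state1} we have
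\[
\psi(y_{t'}^*y_t)=\psi\bigl(\theta_{(0,r)}(y_{t'}^*y_t)\bigr)=\ee^{\ii r(t-t')}\psi(y_{t'}^*y_t),\qquad r\in\RR.
\]
Hence the vectors $y_t(\Omega\otimes\zeta)$, $t\in\Sigma(\GG)$, are pairwise orthogonal. They are non-zero because $\psi$ is faithful. They lie in $\Ltwo(\GG)\otimes\Ltwo(\RR^2)$, whose dimension is $|\Irr\GG|\cdot\aleph_0=|\Irr\GG|$.
\end{proof}

\subsection{Quantum groups with non-symmetric eigenvalues}\hspace*{\fill}

No bound like Theorem \ref{thm:main} holds for modular automorphisms in general, since for $\SU_q(2)$ they are all inner. It does hold once the eigenvalues of a single $\rho_V$ fail to be symmetric. Recall that the \emph{flow of weights} of $\rM$ is the restriction of $(\theta_{(r,0)})_{r\in\RR}$ to $\cZ(\widetilde{\rM})$.

\begin{theorem}\label{thm:nonsym}
Let $\GG$ be a compact quantum group with a representation $V$ such that the eigenvalues of $\rho_V$ are not symmetric. Then
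\begin{enumerate}
\item\label{ns1} $\Linf(\GG)$ is of type $\mathrm{III}$,
\item\label{ns2} the flow of weights of $\Linf(\GG)$ preserves a faithful normal state,
\item\label{ns3} $\sigma_s\circ\tau_t$ is properly outer for all pairs $(s,t)$ outside a set of cardinality at most $|\Irr\GG|$. In particular, if $\GG$ is second countable, then Connes' invariant $T(\Linf(\GG))$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad \eqref{ns1}. Suppose that $\rM z$ is semifinite for a non-zero central projection $z$. Let $k$ be the density of $\bh|_{\rM z}$ with respect to a normal semifinite faithful trace on $\rM z$. The unitaries $k^{\ii s}$ of $\rM z$ implement $\sigma_s|_{\rM z}$, so $k^{\ii s}\in\cI(s,0)$. As $\bh(k^{\ii s})\to\bh(z)>0$ for $s\to0$, Proposition \ref{prop:trace} gives $F_V(s,0)=0$ for all small $s$. This contradicts Remark \ref{rem:basic}\eqref{rem:basic2}.

Ad \eqref{ns2}. Since $\rho_V\neq\I$, the quantum group $\GG$ is not of Kac type. Restrict the state $\psi$ from Proposition \ref{prop:state}\eqref{prop:state2} to $\cZ(\widetilde{\rM})\subset\rQ$.

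Ad \eqref{ns3}. If $0\neq a_p\in\cI(p)$, then $y_p=\lambda_p^*a_p$ is a non-zero element of $\rQ$ with $\theta_\xi(y_p)=e_\xi(p)y_p$ for all $\xi\in\RR^2$. As in the proof of Theorem \ref{thm:main}, the invariance from Proposition \ref{prop:state}\eqref{prop:state2} makes the non-zero vectors $y_p(\Omega\otimes\zeta)$ pairwise orthogonal.
\end{proof}

Thus all $\rho_U$ have symmetric eigenvalues as soon as $\Linf(\GG)$ has a non-zero semifinite summand. This contains \cite[Theorem 3.9(1)]{KS}, because the dual of a type $\mathrm{I}$ discrete quantum group has a type $\mathrm{I}$ von Neumann algebra. A sufficient condition of a different nature, involving growth of dimensions of representations, is given in \cite[Theorem 3.4]{symmetry}.

\subsection{Quantum groups with a type \texorpdfstring{$\mathrm{I}$}{I} summand}\hspace*{\fill}

The next result sharpens \cite[Theorem 3.9(2), Corollaries 3.10 and 3.11]{KS}. The idea of restricting the implementing unitaries to the top of the spectrum of the density of $\bh$ comes from that paper. We combine it with Corollary \ref{cor:orth}\eqref{cor:orth2}.

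\begin{theorem}\label{thm:typeI}
Let $\GG$ be a compact quantum group such that $\Linf(\GG)$ has a non-zero direct summand of type $\mathrm{I}$. Then both $\Mod(\widehat{\GG})\cap\TAInn(\GG)$ and $\Tt(\GG)$ have finite index in $\TAInn(\GG)$.
\end{theorem}

\begin{proof}
Write $S=\TAInn(\GG)$ and let $z\neq0$ be the largest central projection with $\rM z$ of type $\mathrm{I}$. For $t\in S$ the automorphism $\beta_{(t,-t)}=\sigma_t\circ\tau_{-t}$ fixes $\cZ(\rM)$ pointwise. An automorphism of a type $\mathrm{I}$ von Neumann algebra which fixes the center pointwise is inner (\cite[Corollary 2.9.32]{Sakai}). Hence there is a unitary $u_t$ of $\rM z$ with $u_t\in\cI(t,-t)$.

Let $k$ be the density of $\bh|_{\rM z}$ with respect to a normal semifinite faithful trace $\tr$ on $\rM z$. Since $\Ad(u_t)$ preserves both $\bh|_{\rM z}$ and $\tr$, the element $u_t$ commutes with the spectral projections of $k$. Choose $\delta>0$ such that $P_0=\chi_{[\delta,\infty[}(k)\neq0$. Then $\tr(P_0)\leq\delta^{-1}$, so $P_0\rM P_0$ is a finite von Neumann algebra of type $\mathrm{I}$, with center $\cZ(\rM)P_0$. Consequently there is a projection $c\in\cZ(\rM)$ such that $P=cP_0\neq0$ and $P\rM P$ is of type $\mathrm{I}_m$ for some finite $m$. Let $\{e_{i,j}\}_{i,j=1}^m$ be matrix units identifying $P\rM P$ with the $m\times m$ matrices over $\cZ(\rM)P$. As $u_t$ commutes with $P$, we can write
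\[
u_tP=\sum_{i,j=1}^mc_{i,j}(t)\,e_{i,j}
\]
with contractions $c_{i,j}(t)\in\cZ(\rM)$. Since $P=(u_tP)^*u_t$, we obtain
\begin{equation}\label{eq:hP}
\bh(P)=\sum_{i,j=1}^m\bigl\langle e_{i,j}\Omega\bigm|c_{i,j}(t)^*u_t\Omega\bigr\rangle,\qquad t\in S.
\end{equation}

Suppose that $t_1,t_2,\dotsc\in S$ are pairwise different modulo $\Mod(\widehat{\GG})$. We have $c_{i,j}(t)^*u_t\in\cI(t,-t)$, so by Corollary \ref{cor:orth}\eqref{cor:orth2} the vectors $c_{i,j}(t_n)^*u_{t_n}\Omega$ form, for fixed $i$ and $j$, a bounded orthogonal sequence. Such a sequence tends weakly to zero. Now \eqref{eq:hP} gives $\bh(P)=0$, contrary to faithfulness of $\bh$. Hence $\Mod(\widehat{\GG})\cap S$ has finite index in $S$.

By \eqref{eq:sigmatau} we have $\Mod(\widehat{\GG})\subset\frac12\Tt(\GG)$, so $S\cap\frac12\Tt(\GG)$ has finite index in $S$ as well. The closed group $\Tt(\GG)$ is $\{0\}$, $\RR$ or infinite cyclic. It therefore has index at most two in $\frac12\Tt(\GG)$, and hence also in $S\cap\frac12\Tt(\GG)$.
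\end{proof}

\section{Possible values of the invariants}\label{sect:values}

We now show that Corollary \ref{cor:countable} was the only missing restriction on the three invariants.

\begin{theorem}\label{thm:values}
For subgroups $A,B,C$ of $\RR$ the following are equivalent:
\begin{enumerate}
\item\label{v1} there is a second countable compact quantum group $\GG$ with
\[
\Tt(\GG)=A,\qquad\TInn(\GG)=B,\qquad\TAInn(\GG)=C,
\]
\item\label{v2} there is a coamenable compact matrix quantum group with these invariants,
\item\label{v3} $A\subset B\subset C$, the groups $A$ and $C$ are closed, and either $A=\RR$ or $B$ is countable.
\end{enumerate}
\end{theorem}

Prescribed scaling automorphisms were made inner in \cite[Section 4.2]{KW} and \cite[Section 5]{KSexamples} by taking the crossed product with a subgroup of $\RR$. We use the same device. To stay within matrix quantum groups, we first co-induce the action to a finitely generated group going back to P.~Hall (\cite{Hall}).

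\subsection{Preliminaries}\label{sect:prelim}\hspace*{\fill}

Let $0<q<1$. The compact matrix quantum group $\SU_q(2)$ is coamenable, and its von Neumann algebra has the following well-known description (see \cite[Section 4.1]{KW}). We have $\Linf(\SU_q(2))=\B(\ell^2(\ZZ_+))\vtens\Linf(\TT)$. The standard generators are $\alpha=\alpha_0\otimes\I$ and $\gamma=q^{N}\otimes w$, where $N$ is the number operator, $\alpha_0$ is a weighted shift lowering $N$ by one, and $w$ is the identity function on $\TT$. The Haar measure is the tensor product of $(1-q^2)\Tr(q^{2N}\,\cdot\,)$ and the normalized Lebesgue integral, and
\[
\tau_t(\alpha)=\alpha,\qquad\tau_t(\gamma)=q^{2\ii t}\gamma.
\]
Thus $\tau_t$ acts only on $\Linf(\TT)$, by a rotation.

Let $A$ be a proper closed subgroup of $\RR$. If $A\neq\{0\}$, write $A=\frac{\pi}{\log q_1}\ZZ$ with $0<q_1<1$ and put $\KK_A=\SU_{q_1}(2)$. If $A=\{0\}$, put $\KK_A=\SU_{q_1}(2)\times\SU_{q_2}(2)$ with $\log q_1/\log q_2$ irrational. In either case the copies of $\I\otimes w$ give one or two central unitaries $w_j\in\Linf(\KK_A)$. They satisfy $\bh(w_j^n)=0$ for $n\neq0$, and
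\begin{equation}\label{eq:KA}
\tau_t(w_j)=q_j^{2\ii t}w_j,\qquad
\Tt(\KK_A)=A=\bigl\{t\bigm|q_j^{2\ii t}=1\text{ for all }j\bigr\}.
\end{equation}
We let $\KK_\RR$ be the trivial group.

We will use products and crossed products of compact quantum groups (\cite{Wang}). For a product, the von Neumann algebra, the Haar measure and the scaling group are the tensor products of those of the factors. Next, let a discrete group $\Gamma$ act on $\Pol(\HH)$ by Hopf $*$-algebra automorphisms $\vartheta_g$. Then there is a compact quantum group $\GG$ with $\Pol(\GG)=\Pol(\HH)\rtimes_\vartheta\Gamma$, in which $\Pol(\HH)$ is a Hopf $*$-subalgebra and the canonical unitaries $u_g$ are group-like. Its irreducible representations are indexed by $\Gamma\times\Irr\HH$, and for $x\in\Pol(\HH)$
\[
\bh(xu_g)=\delta_{g,e}\bh_\HH(x),\qquad\tau_t(xu_g)=\tau_t^\HH(x)u_g.
\]
In particular $\Linf(\GG)=\Linf(\HH)\rtimes\Gamma$, and the reduced $\mathrm{C}^*$-algebras satisfy $\mathrm{C}(\GG)=\mathrm{C}(\HH)\rtimes_{\mathrm{r}}\Gamma$.

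\begin{lemma}[\cite{Hall}]\label{lem:Hall}
Every countable abelian group $D$ is isomorphic to a central subgroup of a finitely generated solvable group.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the group of upper triangular $3\times3$ matrices over $\ZZ[X,X^{-1}]$ generated by $d=\operatorname{diag}(1,X,1)$, $\I+e_{1,2}$ and $\I+e_{2,3}$. It is solvable. The commutator of $d^{-n}(\I+e_{1,2})d^n=\I+X^ne_{1,2}$ and $\I+e_{2,3}$ is $\I+X^ne_{1,3}$. These commutators, for $n\in\ZZ$, are central in $\Gamma_0$ and generate a free abelian group $Z$ of infinite rank. Write $D\cong Z/Z_0$ and take $\Gamma_0/Z_0$.
\end{proof}

\subsection{The construction}\hspace*{\fill}

\begin{proposition}\label{prop:construction}
Let $A\subset B$ be subgroups of $\RR$ with $A$ closed and $A\neq\RR$. Let $\Gamma$ be a discrete group containing $D=B/A$ as a central subgroup. Then there is a compact quantum group $\GG$ such that
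\begin{enumerate}
\item\label{c1} $\Tt(\GG)=A$, and $\tau_t$ is inner for $t\in B$ and properly outer for $t\notin B$,
\item\label{c2} $|\Irr\GG|=\max\{|\Gamma|,\aleph_0\}$,
\item\label{c3} if $\Gamma$ is finitely generated and amenable, then $\GG$ is a coamenable compact matrix quantum group.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y=\Gamma/D$, choose a section $\varsigma\colon Y\to\Gamma$, and let $\kappa(g,y)=\varsigma(gy)^{-1}g\,\varsigma(y)\in D$. Then $\kappa(gg',y)=\kappa(g,g'y)\kappa(g',y)$. Since $D$ is central, $\kappa(g,y)=g$ for $g\in D$. Let $\HH$ be the product of copies of $\KK_A$ indexed by $Y$, with embeddings $\iota_y\colon\Linf(\KK_A)\to\Linf(\HH)$. By \eqref{eq:KA} the scaling group of $\KK_A$ defines an action of $D=B/A$, so the formula
\[
\vartheta_g\circ\iota_y=\iota_{gy}\circ\tau^{\KK_A}_{\kappa(g,y)},\qquad g\in\Gamma,\ y\in Y,
\]
defines an action of $\Gamma$ on $\Pol(\HH)$ by Hopf $*$-algebra automorphisms. Let $\GG$ be the crossed product.

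Ad \eqref{c1}. We have $\Tt(\GG)=\Tt(\HH)=A$. If $t\in B$ and $g=t+A\in D$, then $\vartheta_g=\tau_t^\HH$ and $u_g$ commutes with all $u_{g'}$. Hence $\tau_t=\Ad(u_g)$.

Now let $t\notin B$ and $a\in\cI(0,t)$. Let $a_g\in\Linf(\HH)$ be the image of $au_g^*$ under the canonical conditional expectation. Then $a_g\vartheta_g(x)=\tau_t^\HH(x)a_g$ for all $x\in\Linf(\HH)$. Fix $g\in\Gamma$ and $y\in Y$, and let $b\in B$ represent $\kappa(g,y)$. Taking for $x$ the central element $\iota_y(w_j)$ of $\Linf(\HH)$ we get
\[
a_gv_j=0,\qquad\text{where}\quad v_j=q_j^{2\ii b}\iota_{gy}(w_j)-q_j^{2\ii t}\iota_y(w_j).
\]
Suppose that $gy=y$. As $t-b\notin A$, by \eqref{eq:KA} some $v_j$ is a non-zero multiple of a unitary, so $a_g=0$. Suppose that $gy\neq y$. Then all non-zero powers of the unitary $\iota_{gy}(w_1)\iota_y(w_1)^*$ are annihilated by the faithful normal state $\bh_\HH$. Its distribution is thus the Lebesgue measure, and it has no eigenvalues. Hence the normal operator $v_1$ has dense range, and again $a_g=0$. All Fourier coefficients of $a$ vanish, so $a=0$.

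Ad \eqref{c2}. This follows from $|\Irr\GG|=|\Gamma|\cdot|\Irr\HH|$ and $|\Irr\HH|=\max\{|Y|,\aleph_0\}$.

Ad \eqref{c3}. Since $\Gamma$ acts transitively on $Y$, the $*$-algebra $\Pol(\GG)$ is generated by a single copy of $\Pol(\KK_A)$ and finitely many group-like unitaries. So $\GG$ is a matrix quantum group. The counit of $\HH$ is bounded on $\mathrm{C}(\HH)$, which is a minimal tensor product of copies of $\mathrm{C}(\KK_A)$. Being $\Gamma$-invariant, it induces a $*$-homomorphism $\mathrm{C}(\GG)\to\mathrm{C}^*_{\mathrm{r}}(\Gamma)$. Composing with the trivial character of the amenable group $\Gamma$ shows that the counit of $\GG$ is bounded on $\mathrm{C}(\GG)$, i.e.~$\GG$ is coamenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
The implication \eqref{v2} $\Rightarrow$ \eqref{v1} is clear. The implication \eqref{v1} $\Rightarrow$ \eqref{v3} follows from Corollary \ref{cor:countable} and closedness of $\Tt(\GG)$ and $\TAInn(\GG)$.

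Assume \eqref{v3}. If $A=\RR$, the trivial group satisfies \eqref{v2}, so let $B$ be countable. Choose $r_1,r_2\in\RR$ whose images in $\RR/\operatorname{span}_\QQ B$ are linearly independent over $\QQ$, and put $B_l=B+\QQ r_l$ for $l=1,2$. These are countable dense subgroups of $\RR$ with $B_1\cap B_2=B$. Let $\GG_l$ be given by Proposition \ref{prop:construction} for the pair $A\subset B_l$ and a group provided by Lemma \ref{lem:Hall}. Then
\[
\GG=\GG_1\times\GG_2\times\KK_C
\]
is a coamenable compact matrix quantum group, and $\Tt(\GG)=A\cap C=A$.

If $t\in B$, then $\tau_t=\tau_t^{\GG_1}\otimes\tau_t^{\GG_2}\otimes\id$ is inner. Conversely, let $\tau_t=\Ad(v)$ for a unitary $v\in\Linf(\GG)$. There is a normal functional $\omega$ on $\Linf(\GG_2\times\KK_C)$ with $a=(\id\otimes\omega)(v)\neq0$, and we have $ax=\tau_t^{\GG_1}(x)a$ for all $x\in\Linf(\GG_1)$. Thus $\tau_t^{\GG_1}$ is not properly outer, so $t\in B_1$. In the same way $t\in B_2$. Hence $\TInn(\GG)=B$.

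If $t\notin C$, then by \eqref{eq:KA} the automorphism $\tau_t$ moves a central element $\I\otimes\I\otimes w_j$, so it is not approximately inner. If $t\in C$, choose $s_n\in B_1$ and $t_n\in B_2$ converging to $t$. The inner automorphisms $\tau_{s_n}^{\GG_1}\otimes\tau_{t_n}^{\GG_2}\otimes\id$ converge to $\tau_t$ in norm on product functionals, and hence on the whole predual. Therefore $\TAInn(\GG)=C$.
\end{proof}

\subsection{Further examples}\hspace*{\fill}

The examples below show that the other estimates of the paper are also sharp.

\begin{example}\hspace*{\fill}
\begin{enumerate}
\item Apply Proposition \ref{prop:construction} with $A=\{0\}$ and $\Gamma=B$, where $B$ is any infinite subgroup of $\RR$. Then $\TInn(\GG)=B$ and $|\Irr\GG|=|B|$. So equality in Theorem \ref{thm:main} occurs for every infinite cardinal up to $2^{\aleph_0}$. In particular, $\TInn(\GG)=\RR$ implies Kac type whenever $|\Irr\GG|<2^{\aleph_0}$, but not when $|\Irr\GG|=2^{\aleph_0}$ (for the latter cf.~\cite[Remark 3.1]{KS}).

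\item Take $A=\frac{\pi}{\log q}\ZZ$, $B=\frac1nA$ and $\Gamma=B/A$. Then $\Linf(\GG)=\B(\ell^2(\ZZ_+))\vtens\bigl(\Linf(\TT)\rtimes\ZZ/n\ZZ\bigr)$ is of type $\mathrm{I}$. The element $\I\otimes w^n$ is central, and $\tau_t$ fixes it only for $t\in B$. Hence $\TAInn(\GG)=B$, and the index of $\Tt(\GG)$ in Theorem \ref{thm:typeI} can be any positive integer $n$.

\item The algebra $\Linf(\mathrm{SO}_q(3))\subset\Linf(\SU_q(2))$ is generated by the monomials of even degree in $\alpha,\gamma,\alpha^*,\gamma^*$. It contains $v=(-1)^N\otimes\I$, which is a function of $\gamma^*\gamma$. Let $t=\frac{\pi}{2|\log q|}$. The automorphism $\Ad(v)$ sends $(\alpha,\gamma)$ to $(-\alpha,\gamma)$, while $\tau_t$ sends it to $(\alpha,-\gamma)$, so the two agree on $\Linf(\mathrm{SO}_q(3))$. However, $\bh(v)=\frac{1-q^2}{1+q^2}\neq0$, so $\cI(0,t)\Omega$ is not orthogonal to $\cI(0,0)\Omega$. For the three-dimensional irreducible representation $U$ we have $\rho_U=\operatorname{diag}(q^{-2},1,q^2)$ and $t=\pi/\|\log\rho_U\|$. Thus the constant in Corollary \ref{cor:orth}\eqref{cor:orth1} cannot be increased.
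\end{enumerate}
\end{example}

\end{document}
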